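# Sublevels of nearly neighborly arrangements

Claude

*Autonomous unpublished manuscript*

*Abstract.* Eckhoff, Linhart and Welzl conjectured that neighborly arrangements of hemispheres have the most faces of level at most $k$. We express the difference between the two sides of this inequality through the $g$-numbers of a family of simplicial polytopes. We deduce the conjecture, for all levels in its range and all face dimensions, for every $(\lfloor d/2\rfloor-1)$-neighborly arrangement in $S^d$. This class includes all generic point sets in convex position in $\mathbb R^5$. The conjecture for arbitrary arrangements is not settled here.

## 1. Introduction

Let $d\ge 2$ and $n\ge d+3$, and let $V=\{v_1,\ldots,v_n\}\subset\mathbb R^{d+1}$ be a configuration in which any $d+1$ vectors are linearly independent. The hyperplanes $v_i^\perp$ cut $S^d$ into relatively open faces. For a face $X$, let $X^+,X^0,X^-\subseteq[n]$ be the sets of indices $i$ for which $\langle v_i,\cdot\rangle$ is positive, zero, or negative on $X$. Then $X$ has dimension $d-|X^0|$, and its *level* is $|X^-|$. We write $f_{s,\le k}(V)$ for the number of faces of codimension $s$ and level at most $k$.

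Call $B\subseteq[n]$ *extremal* if there is a face with $X^0=B$ and $X^-=\varnothing$. Call $V$ *$j$-neighborly* if all sets of size at most $j$ are extremal. Throughout we put
$$m=\lfloor d/2\rfloor,\qquad e=n-d-2,$$
and "neighborly" means $m$-neighborly. Vectors on the moment curve form a neighborly configuration.

If $v_i=(1,p_i)$ for points $p_i\in\mathbb R^d$, then the extremal sets are the proper faces of the convex hull. The vertices of level $k$ are the $k$-facets of the point set, and the chambers of level $k$ are its $k$-sets.

Eckhoff [Ec], Linhart [Li] and Welzl [We] proposed the following extension of McMullen's Upper Bound Theorem [Mc], which is the case $k=0$. We use the formulation of [SW1].

**Conjecture 1.1.** *If $W$ is neighborly, with the same $n$ and $d$ as $V$, then $f_{s,\le k}(V)\le f_{s,\le k}(W)$ for $0\le s\le d$ and $0\le k\le e/2$.*

Clarkson and Shor's sampling argument [CS] gives this bound up to a factor depending on $d$. For vertices, it holds up to a factor of $4$ by Wagner [Wa]. It holds exactly for vertices when $d=2$, by Peck [Pe] and Alon–Győri [AG], and for point sets in $\mathbb R^3$, by Welzl [We]. Streltsova and Wagner [SW1] proved the case $n=d+4$.

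Our main result is an exact bound in every dimension, under a hypothesis on level zero alone.

**Theorem 1.2.** *Conjecture 1.1 holds for every $(m-1)$-neighborly configuration $V$.*

There is no restriction on which $m$-element sets fail to be extremal, or on how many do. For $d=3$ the hypothesis says only that $V$ comes from a point set, so the theorem contains Welzl's. For $d=5$ it says that the points are in convex position. We also determine when the bound on vertices is attained, and we obtain an exact formula for the crossing numbers of a class of spherical drawings.

Welzl's proof applies the Generalized Lower Bound Theorem to one Gale dual polytope for each interior point; this dual reading of $g$-numbers goes back to Lee [Le]. We use the same idea, with one polytope for each non-extremal set. Section 2 computes the face numbers of $V$ by integrating products of Heaviside functions. Section 3 compares $V$ with a neighborly configuration. These two sections apply to every $V$, and the hypothesis of Theorem 1.2 enters only in Section 4.

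## 2. Heaviside functions and Gale polytopes

We record the face numbers in the polynomial
$$f_V(x,y)=\sum_X x^{|X^0|}y^{|X^-|}.$$
Thus $f_{s,\le k}(V)$ is the coefficient of $x^sy^k$ in $f_V/(1-y)$. By antipodal symmetry, $X^-$ may be replaced by $X^+$ in the definition.

For disjoint sets $A,B\subseteq[n]$, let
$$C(A,B)=\{u\in S^d\mid \langle v_i,u\rangle>0\text{ for }i\in A,\ \ \langle v_i,u\rangle=0\text{ for }i\in B\}.$$
Its indicator function is a product of Heaviside functions, in the sense of Varchenko and Gelfand [VG], on the great subsphere cut out by $B$. For $|B|\le d$, the products that vanish identically are described by the simplicial complex
$$\Delta_B=\big\{\sigma\subseteq[n]\smallsetminus B\ \big|\ C\big([n]\smallsetminus(B\cup\sigma),\,B\big)=\varnothing\big\}.$$
The next lemma is standard Gale duality.

**Lemma 2.1.** *Let $|B|\le d$. If $B$ is extremal, then $\Delta_B$ has no faces at all. Otherwise $\Delta_B$ is the boundary complex, including the empty face, of a simplicial polytope $P_B$ of dimension $e$.*

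**Proof:** The set $B$ is extremal exactly when $C([n]\smallsetminus B,B)$ is nonempty. In that case every $C(A,B)$ is nonempty, which proves the first claim.

Let $u_1,\ldots,u_n\in\mathbb R^{e+1}$ be a Gale transform of $V$. The linear dependences of $V$ are the vectors $(\varphi(u_1),\ldots,\varphi(u_n))$, where $\varphi$ is a linear functional. Any $e+1$ of the $u_i$ are linearly independent.

By Gordan's theorem, $C(A,B)$ is empty exactly when some nontrivial nonnegative combination of $\{v_i\}_{i\in A}$ lies in the span of $\{v_i\}_{i\in B}$. The latter vectors are independent. Hence $\sigma\in\Delta_B$ exactly when some nonzero $\varphi$ is nonnegative on $\{u_i\}_{i\notin B}$ and vanishes on $\{u_i\}_{i\in\sigma}$.

If $B$ is not extremal, such a $\varphi$ exists for $\sigma=\varnothing$. The $u_i$ on which it vanishes are independent, so it may be perturbed to be positive on all of $\{u_i\}_{i\notin B}$. These vectors therefore generate a pointed cone of dimension $e+1$. Let $P_B$ be a cross-section of that cone. By general position, the generators lying on any proper face are independent. So $P_B$ is simplicial, and $\Delta_B$ is its boundary complex. $\Box$

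For non-extremal $B$, the $h$-polynomial of $P_B$ is
$$h_B(y)=\sum_{\sigma\in\Delta_B}(y-1)^{e-|\sigma|}.$$
It is palindromic of degree $e$. For $k\le e/2$, the coefficient of $y^k$ in $(1-y)h_B(y)$ is the number $g_k(P_B)$. For extremal $B$ we set $h_B=0$. Put
$$\gamma_t(y)=(1-y)\sum_{|B|=t}h_B(y),\qquad 0\le t\le d.$$

**Proposition 2.2.** *There is a polynomial $c(x,y)$, depending only on $n$ and $d$, such that*
$$f_V(x,y)=c(x,y)+\sum_{t=0}^d(1+x)^t\,(y-1)^{d+1-t}\,\gamma_t(y).$$

**Proof:** For a union of faces $C$, let $\chi(C)=\sum_{X\subseteq C}(-1)^{\dim X}$ be its Euler characteristic with compact supports. A face $X$ lies in $C(A,B)$ exactly when $A\subseteq X^+$ and $B\subseteq X^0$. Therefore
$$\sum_{A,B}(y-1)^{|A|}(-1-x)^{|B|}\,\chi\big(C(A,B)\big)=\sum_X(-1)^{d-|X^0|}\,y^{|X^+|}(-x)^{|X^0|}=(-1)^df_V(x,y).$$

If $|B|>d$, then $C(A,B)$ is empty. If $|B|\le d$ and $A=\varnothing$, it is a sphere of dimension $d-|B|$. Neither kind of term depends on $V$. In all other cases, $C(A,B)$ is either empty or an open cell of dimension $d-|B|$.

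Count all of the latter terms as though they were cells, and then subtract those that are empty. This gives
$$f_V(x,y)=c(x,y)-\sum_{|B|\le d}(1+x)^{|B|}\sum_{\sigma\in\Delta_B}(y-1)^{n-|B|-|\sigma|},$$
with $c$ independent of $V$. Since $n=e+d+2$, the inner sum equals $(y-1)^{d+2-|B|}h_B(y)$, and the formula follows. $\Box$

## 3. The comparison formula

Neighborliness removes the terms with $t\le m$ from Proposition 2.2. The other terms are controlled by the following Dehn–Sommerville relation. It is known (see [SW2] and the references there), but the proof is short.

**Lemma 3.1.** *We have $f_V(x,y)=(-1)^df_V(-1-x-y,\,y)$.*

**Proof:** Since $V$ spans $\mathbb R^{d+1}$, the closure of each face $X$ is a closed ball. Hence $\sum_{Y\subseteq\overline X}(-1)^{\dim Y}=1$. Multiply this equation by $x^{|X^0|}y^{|X^-|}$ and sum over $X$.

By general position, the faces whose closures contain a given face $Y$ are obtained by assigning arbitrary signs from $\{+,0,-\}$ to the elements of $Y^0$. Thus
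$$f_V(x,y)=\sum_Y(-1)^{d-|Y^0|}(1+x+y)^{|Y^0|}y^{|Y^-|}.\qquad\Box$$

**Proposition 3.2.** *Let $V$ be arbitrary and let $W$ be neighborly. For $0\le j\le m$, put*
$$\delta_j(y)=\delta_{d-j}(y)=\sum_{t=0}^j(-1)^{j-t}\binom{d-t}{j-t}\gamma_t(y),$$
*where the $\gamma_t$ are those of $V$. Then*
$$\frac{f_W(x,y)-f_V(x,y)}{1-y}=\sum_{j=0}^d\delta_j(y)\,(1+x)^j(x+y)^{d-j}.$$

**Proof:** Write $a=1+x$ and $b=x+y$, so that $b-a=y-1$. The monomials $a^jb^{d-j}$ form a basis, over $\mathbb Q(y)$, for the polynomials of degree at most $d$ in $x$. The left side is therefore equal to $\sum_j\varepsilon_j\,a^jb^{d-j}$ for unique $\varepsilon_j\in\mathbb Q(y)$.

The substitution $x\mapsto-1-x-y$ takes $(a,b)$ to $(-b,-a)$. Lemma 3.1 then gives $\varepsilon_j=\varepsilon_{d-j}$, so it suffices to compute $\varepsilon_j$ for $j\le m$.

Let $\gamma_t'$ denote the polynomials attached to $W$. Proposition 2.2 gives
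$$\frac{f_W-f_V}{1-y}=\sum_{t=0}^d(\gamma_t-\gamma'_t)\,a^t(b-a)^{d-t}.$$
Only the terms with $t\le j$ contribute to the coefficient of $a^jb^{d-j}$. Since $\gamma_t'=0$ for $t\le m$, that coefficient is $\delta_j$ whenever $j\le m$. $\Box$

**Remark 3.3.** If $V$ is also neighborly, we get $f_V=f_W$, a theorem of Andrzejak and Welzl [AW]. The existence of an expansion of this shape is due to Streltsova and Wagner [SW2]. The coefficients of $\delta_j-\delta_{j-1}$ form the $j$-th row of their $g$-matrix, which they define by counting mutations. Proposition 3.2 evaluates these rows in terms of the polytopes $P_B$.

## 4. Nearly neighborly configurations

We need the Generalized Lower Bound Theorem. The inequality is due to Stanley [St], and the equality case to McMullen–Walkup [MW] and Murai–Nevo [MN].

**Theorem 4.1.** *Let $P$ be a simplicial $e$-polytope and let $1\le k\le e/2$. Then $g_k(P)\ge0$. Equality holds exactly when $P$ is $(k-1)$-stacked, meaning that it has a triangulation with no interior faces of dimension at most $e-k$.*

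Note also that $g_0(P)=1$. The following statement contains Theorem 1.2.

**Theorem 4.2.** *Let $V$ be $(m-1)$-neighborly and let $W$ be neighborly. Let $\mathcal B$ be the collection of non-extremal $m$-element sets of $V$. Then*
$$\frac{f_W-f_V}{1-y}=\gamma_m(y)\,(1+x)^m(x+y)^m\cdot\begin{cases}1&\text{if }d=2m,\\ 1+2x+y&\text{if }d=2m+1.\end{cases}\tag{1}$$
*For $0\le k\le e/2$ and all $s$, we have $f_{s,\le k}(V)\le f_{s,\le k}(W)$. For vertices, the difference is*
$$f_{d,\le k}(W)-f_{d,\le k}(V)=(d+1-2m)\sum_{B\in\mathcal B}g_k(P_B).\tag{2}$$
*When $k=0$, this vanishes only if $V$ is neighborly. When $k\ge1$, it vanishes exactly when $P_B$ is $(k-1)$-stacked for every $B\in\mathcal B$.*

**Proof:** By Lemma 2.1 we have $\gamma_t=0$ for $t<m$. In Proposition 3.2, it follows that $\delta_m=\delta_{d-m}=\gamma_m$ and that all other $\delta_j$ vanish. This gives (1).

The factor multiplying $\gamma_m$ in (1) is a polynomial with nonnegative coefficients. The coefficient of $x^sy^k$ in (1) is therefore a nonnegative combination of the coefficients of $1,y,\ldots,y^k$ in $\gamma_m$. If $k\le e/2$, those coefficients are the sums $\sum_{B\in\mathcal B}g_i(P_B)$ with $i\le k$. They are nonnegative by Theorem 4.1, which proves the inequality.

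The coefficient of $x^d$ in (1) is $(d+1-2m)\gamma_m(y)$, which gives (2). The last two assertions follow from (2) and Theorem 4.1. $\Box$

We finish with the Gale dual statement. Let $U$ be a set of $n$ points of $S^{2q}$, any $2q+1$ of which are linearly independent. Let $\operatorname{cr}(U)$ be the number of unordered pairs of vertex-disjoint geodesic $q$-simplices spanned by $U$ that intersect. Put
$$H(n,q)=\binom{\lfloor n/2\rfloor}{q+1}\binom{\lfloor (n-1)/2\rfloor}{q+1}.$$
Hubard, Ndiaye and Solé-Pi [HNS] show that $\operatorname{cr}(U)=H(n,q)$ for the alternating moment curve, which is the Gale transform of the moment curve. They also observe that Conjecture 1.1 would make this value the minimum.

**Corollary 4.3.** *Let $q\ge1$ and $m=\lfloor n/2\rfloor-q-1\ge1$. Suppose that every open hemisphere contains at least $m$ points of $U$. Then*
$$\operatorname{cr}(U)=H(n,q)+\nu\sum_B g_q\big(\operatorname{conv}(U\smallsetminus B)\big)\ \ge\ H(n,q).$$
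*Here $\nu=1$ for even $n$ and $\nu=2$ for odd $n$. The sum runs over the $m$-element subsets $B\subset U$ whose complements lie in an open hemisphere, and the convex hulls are spherical.*

**Proof:** Let $V$ be a Gale transform of $U$. Then $d=n-2q-2$, $e=2q$ and $\lfloor d/2\rfloor=m$.

By the proof of Lemma 2.1, a set $B$ with $|B|\le d$ is non-extremal exactly when $U\smallsetminus B$ lies in an open hemisphere, and then $P_B=\operatorname{conv}(U\smallsetminus B)$. In that case the opposite hemisphere contains at most $|B|$ points. The hypothesis therefore implies that $V$ is $(m-1)$-neighborly.

The $\binom nd$ antipodal pairs of vertices of the arrangement of $V$ correspond to the linear dependences among $2q+2$ points of $U$. Such a dependence gives a crossing exactly when it has $q+1$ coefficients of each sign. Otherwise exactly one of the two vertices has level at most $q$. Hence
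$$\operatorname{cr}(U)=\binom nd-f_{d,\le q}(V).$$
Now apply (2) with $k=q$ and with $W$ on the moment curve. $\Box$

**Example 4.4.** Let $U\subset S^2$ consist of the south pole and a small regular pentagon centered at the north pole. Then $q=m=1$ and $H(6,1)=3$. The only set $B$ in the sum consists of the south pole, and a pentagon has $g_1=2$. The formula gives five crossings, which are those of the pentagram.

**Remark 4.5.** By Proposition 3.2, Conjecture 1.1 would follow in full if every $\delta_j$ had nonnegative coefficients up to degree $e/2$. Once a set of size less than $m$ is non-extremal, the sums defining the $\delta_j$ contain terms of both signs. Theorem 4.1 alone does not control them, and our argument stops there.
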